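# Lifting maps between surfaces to embeddings in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov asked whether every generic smooth map $N\to M$ of orientable surfaces lifts to an embedding in $M\times\mathbb R^2$, and whether every inverse limit of orientable surfaces embeds in $\mathbb R^4$. We prove that the first problem is equivalent to its special case of unbranched coverings. We solve the second for surfaces of bounded genus, and more generally when the genus grows by a bounded factor at each step. We also show that branched coverings need not lift, even topologically: the $j$-function on the modular curve $X(p)$ does not, for large $p$. This answers a question of Funar and Pagotto and disproves a theorem claimed by Kolay.

## 1. Introduction

Unless stated otherwise, surfaces are closed, connected and oriented, and $g(M)$ is the genus of $M$. A map $f\colon N\to M$ is a smooth (topological) **2-prem** if there is a function $F\colon N\to\mathbb C$ such that $(f,F)$ is a smooth (topological) embedding. *Generic* means stable in Whitney's sense: the singularities are folds and cusps, with images in general position.

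The starting point is the pair of problems posed in [M2].

**Problem 1.** Is every generic smooth map between orientable surfaces a 2-prem?

**Problem 2** (see also [CF], [M1]). Does every inverse limit of orientable surfaces embed in $\mathbb R^4$?

By Hansen's criterion [Ha], a $d$-fold covering is a 2-prem if and only if its monodromy $\pi_1M\to S_d$ lifts to the braid group $B_d$.

### Previous results

- Problem 1 has a positive answer for maps to $\mathbb R^2$ (Yamamoto [Ya]), maps from $S^2$ (Yamamoto–Akhmetiev, see [M1]) and self-maps of the torus ([KW], see [M2]). Inverse limits of spheres and of tori embed in $\mathbb R^4$. I know of no such result for a fixed genus $g\ge2$.
- Petersen [Pe] lifted regular coverings with solvable deck group.
- Funar and Pagotto [FP, Theorem 1.1] lifted every covering, possibly branched, for which $g(M)$ is large in terms of the degree and the number of branch points. They raise the question whether all branched coverings are 2-prems.
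- The analogue of Problem 1 for stably parallelizable $n$-manifolds is true for $n\ne1,2,3,7$ and false for $n=1,3,7$ [M3].
- Kolay's preprint [Ko] claims that every branched covering of $S^2$ is a PL 2-prem. It deduces the same for all coverings, branched or not, of orientable surfaces. Theorem C below shows that the first claim is false, so we do not use the second.

### New results

**Theorem A.** *Let $f\colon N\to M$ be generic. If $g(M)\le1$, then $f$ is a smooth 2-prem. If $g(M)\ge2$, then $f$ is a smooth 2-prem provided that every connected unbranched covering of $M$ of degree at most*
$$\frac{g(N)-1}{g(M)-1}$$
*is a 2-prem.*

There is no restriction on the folds, the cusps or the number of points in a fibre.

**Corollary.**

1. *Problem 1 has a positive answer if and only if every homomorphism from a closed orientable surface group to $S_d$ lifts to $B_d$, for every $d$.*
2. *Every generic map with $g(N)\le 3g(M)-3$ is a smooth 2-prem. So is every generic self-map of any orientable surface.*
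3. *For each $\lambda$ there is a $g_0$ such that every generic map with $g(M)\ge g_0$ and $g(N)\le\lambda g(M)$ is a smooth 2-prem.*

The purpose of [M2] was to look for obstructions among generic maps other than coverings. By part 1, such a counterexample exists only if some covering is already one.

**Theorem B.** *Let $X=\varprojlim N_i$ be an inverse limit of closed orientable surfaces, with arbitrary continuous bonding maps. Suppose that $\liminf g(N_i)<\infty$, or that $g(N_{i+1})\le\lambda g(N_i)$ for some $\lambda$ and all large $i$. Then $X$ embeds in $\mathbb R^4$.*

**Theorem C.** *For all sufficiently large primes $p$, the branched covering $j\colon X(p)\to\mathbb{CP}^1$ is not a topological 2-prem. That is, no continuous function $X(p)\to\mathbb C$ is injective on every fibre of $j$.*

By Theorem A, every generic approximation of $j$ does lift.

The lifting problem for unbranched coverings is **not** settled here. Problems 1 and 2 therefore remain open in full generality. Sections 2 and 3 are independent of each other.

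## 2. Generic maps

Fix a generic map $f\colon N\to M$. Let $U\subset M$ be a subsurface or a curve transverse to $f$. A **lift over $U$** is a smooth function $F\colon f^{-1}(U)\to\mathbb C$ such that $(f,F)$ is an embedding. Isotopies of lifts always pass through lifts.

### 2.1. Gluing, and lifts over discs

**Lemma 1.** *Suppose lifts are given on the two sides of a circle $C$ transverse to $f$, and their restrictions over $C$ are isotopic. Then they can be modified in a collar of $C$ so as to form one lift.*

*Proof.* Over a thin collar we can write $f(x,t)=(f_t(x),t)$ with $x\in f^{-1}(C)$. There $F$ is a lift if and only if each $(f_t,F_t)$ is an embedding. Embeddings form an open set, so a compact family of lifts of $f_0$ consists of lifts of $f_t$ for all small $t$. Run the isotopy across such a collar. ∎

Call a map from a closed oriented 1-manifold to $\mathbb C$ **round** if it is an embedding onto counterclockwise curves bounding disjoint discs. Any two round maps are isotopic through round maps. A round map is automatically a lift.

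The next lemma is the Yamamoto–Akhmetiev argument from [M1].

**Lemma 2.** *Let $D\subset M$ be a disc whose boundary is transverse to $f$. There is a lift over $D$ that is round on $\partial f^{-1}(D)$.*

*Proof.* Choose a coordinate $z$ on $D$, centred at a regular value, so that the level circles of $h=|z|^2$ are in general position with respect to the singular values of $f$. Then $hf$ is a Morse function with at most one critical point on each positive level. We construct $F$ so that $(hf,F)$ is an embedding and $F$ is round on every regular level.

Near level $0$, map the sheets onto disjoint discs, preserving orientation.

Consider a positive critical level. Since $N$ is orientable, its critical component has a neighbourhood that is a disc or a pair of pants. There $hf$ is equivalent to the height function on a standard cap or pair of pants in $\mathbb C\times\mathbb R$, either way up. Take $F$ to be the horizontal projection, composed with complex conjugation if necessary. Map the other components of the level to distant round circles.

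Between critical levels, use an isotopy of round maps. ∎

This proves Theorem A for $M=S^2$: apply Lemma 2 to both hemispheres, conjugate one lift, and glue. From now on $g(M)\ge1$.

### 2.2. The core of a generic map

We extract a branched covering from $f$. Its monodromy is a version, for embedded arcs, of the monodromy of Melikhov's transverse fundamental group [M2].

Consider embedded arcs in $M$ that are transverse to $f$ and end at regular values. A **through-arc** is a component of the preimage that joins the fibres over the two ends. The **rank** of the arc is its number of through-arcs.

Choose an arc $\ell$ of minimal rank $r$, avoiding cusp values and crossings of folds. Let $p$ be its initial point, and let $\Omega\subset f^{-1}(p)$ be the set of initial points of its through-arcs. The remaining points of $f^{-1}(p)$ are joined in pairs by components of $f^{-1}(\ell)$, which we call **caps**.

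Thicken $\ell$ to a thin triangle $\Delta$ with apex $p$, swept out by arcs issuing from $p$, called **rays**. If $\Delta$ is thin enough, $f$ looks the same over every ray.

Call a simple loop $\gamma$ at $p$ **admissible** if it is transverse to $f$, begins with a ray, and ends with a reversed ray. Cut it open at $p$. By minimality it has at least $r$ through-arcs. At each of its two ends, all points outside $\Omega$ lie on caps. So it has exactly $r$ through-arcs, and they define a permutation $\sigma(\gamma)$ of $\Omega$.

**Lemma 3.** *There is a bouquet $Y\subset M$ of admissible loops whose faces are discs, such that the product of the permutations around each face is the identity or a transposition.*

*Proof.* Start with a standard bouquet $Y_0$ of $2g(M)$ loops with a single face. Arrange that each loop meets $\Delta$ exactly in its initial and terminal rays.

Choose a corner of the face that lies inside $\Delta$. Push the boundary of the face slightly inward, keeping it attached to $p$ only at that corner. This gives an admissible loop $\gamma_1$, and $\sigma(\gamma_1)$ is the product of the permutations around the face. So the product around the thin face between $Y_0$ and $\gamma_1$ is trivial.

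The disc bounded by $\gamma_1$ is the union of a subtriangle of $\Delta$ and a half-disc. Sweep it out by nested loops $\gamma_t$, $0<t\le1$, each consisting of a ray, a semicircle and a reversed ray. As $t\to0$ they converge to one ray traversed back and forth, so $\sigma(\gamma_t)=1$ for small $t$.

In general position, transversality fails for only finitely many $t$, each time through one simple tangency with a fold. There the preimage of the cut-open loop undergoes one Morse modification. This involves at most two components, so $\sigma(\gamma_t)$ changes by at most a transposition. Add to $Y_0$ one loop from each interval of transverse parameters, taking $\gamma_1$ from the last. ∎

We may assume that $Y$ avoids cusp values and crossings of folds. The permutations define a covering $\widetilde Y\to Y$ with fibre $\Omega$. By Lemma 3 it extends to a branched covering
$$f^c\colon N^c\to M$$
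with at most one branch point in each face. This covering is *simple*, meaning that the monodromy around each branch point is a transposition. We call $f^c$ a **core** of $f$. The surface $N^c$ may be disconnected or empty.

The graph $f^{-1}(Y)$ is the disjoint union of the following pieces.

- A graph $\Gamma$ whose vertices are the points of $\Omega$ and whose edges are the through-arcs.
- For each cap, a *theta graph*. It has two vertices, and its edges are the copies of the cap over the initial and terminal rays of the loops.
- Circles, each lying over the interior of one loop.

The map $f|_\Gamma$ factors through a map $u\colon\Gamma\to\widetilde Y$. It takes each through-arc onto the corresponding edge, possibly with folds.

**Lemma 4.** *Each component of $N^c$ has genus at most $g(N)$.*

*Proof.* Give $\Gamma$ and $\widetilde Y$ the cyclic orders at their vertices pulled back from $p$. They are then isomorphic ribbon graphs.

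A through-arc contains an even number of fold points, so $f$ has the same local degree at its two ends. Hence on each component of $\Gamma$ these cyclic orders all agree, or all disagree, with the orientation of $N$. The regular neighbourhoods of $\Gamma\subset N$ and $\widetilde Y\subset N^c$ are therefore homeomorphic. The complement of the latter is a union of discs. ∎

### 2.3. From the core to the map

Call a simple branched covering **braidable** if its monodromy lifts to the braid group so that each loop around a branch point goes to a conjugate of $\sigma_1^{\pm1}$. Here the $\sigma_i$ are the Artin generators.

**Proposition 5.** *If $f^c$ is braidable, then $f$ is a smooth 2-prem.*

*Proof.* We construct a lift near $Y$, and then make it round on the boundary of each face.

**The lift on $\Gamma$.** Braidability gives a function $G\colon\widetilde Y\to\mathbb C$ that is injective on fibres, smooth on edges and constant near vertices. Its closed braid around each face is the closure of $1$ or of $\sigma_1^{\pm1}$.

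Parametrize the loops of $Y$, and hence the edges of $\widetilde Y$, by $[0,1]$. On a through-arc, $u$ is then a function to $[0,1]$. Choose a diffeomorphism $\iota$ from that arc to $[0,1]$ that equals $u$ near the ends. Put
$$F=G\circ u+\varepsilon(\iota-u).\tag{1}$$
For small $\varepsilon>0$, the first term separates different through-arcs. Two points of one through-arc with the same value of $u$ are separated by $\iota$. At a critical point of $u$ we have $F'=\varepsilon\iota'\ne0$.

**The lift on the other pieces.** On a theta graph, take $F$ real, equal to $0$ very near one vertex and to $1$ very near the other, with nonzero derivative on the rest of each edge.

On a circle, $f$ is a Morse function to an interval, with a unique global maximum. A level just below this maximum divides the circle into two arcs. Take $F$ real, with nondegenerate critical points at the two division points and no other critical points. Then $F$ is injective on each arc, and $f$ separates the two open arcs.

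Add constants so that the images of different pieces are far apart. Extend $F$ smoothly to a neighbourhood of $f^{-1}(Y)$, keeping it constant near the points of $f^{-1}(p)$. Since $\ker df$ is tangent to $f^{-1}(Y)$, we get a lift over a thin regular neighbourhood $U$ of $Y$.

Let $C$ be a component of $\partial U$. Up to isotopy, the lift over $C$ is obtained by concatenating the lifts over the edges of the corresponding face. By Lemmas 1 and 2, it suffices to show that this lift is isotopic to a round map or to the conjugate of one. The pieces are far apart, so we treat them separately.

**The part over $C$ coming from $\Gamma$.** Call it $K$. It maps by $u$ to the covering $\widetilde C\to C$ induced by the core. The maps $\iota$ form a diffeomorphism $K\to\widetilde C$, which we use to orient $\widetilde C$.

The closed braid $G|_{\widetilde C}$ is isotopic to a function $H$ such that $H$ or $\overline H$ is round. Indeed, a two-sheeted component, if there is one, can be drawn as a circle whose direction is dictated by the sign of $\sigma_1^{\pm1}$. The one-sheeted components can be drawn as small circles in either direction.

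Formula (1) carries this isotopy to an isotopy of lifts on $K$. It remains to connect $H\circ u+\varepsilon(\iota-u)$ to $H\circ\iota$. Define, edge by edge,
$$H_s=H\big((1-s)u+s\iota\big),\qquad 0<s\le1 .$$
Since $H$ is an embedding, each $H_s$ is a lift, and $H_1=H\circ\iota$. If $x,y$ lie on one through-arc and $u(x)=u(y)=t$, then
$$H_s(x)-H_s(y)=s\,\big(\iota(x)-\iota(y)\big)\big(H'(t)+O(s)\big).$$
The corresponding estimate holds for the derivative at critical points of $u$. So, for small $s$, the linear homotopy from $H_s$ to
$$H\circ u+s(\iota-u)\,H'(u)$$
passes through lifts.

Finally, on each edge deform the factor $H'$ to the constant $1$ through nowhere-zero functions. No matching at the vertices is needed, because $\iota-u$ vanishes near them. This gives the required isotopy.

**The other circles over $C$.** Circles coming from the same component of $f^{-1}(Y)$ lie over disjoint intervals of $C$. For a theta graph there is one such circle at each corner of the face. So their images can be translated apart.

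On each circle, $F$ is a constant plus a real function with one increasing and one decreasing arc, possibly separated by intervals of constancy. The real part alone is a lift, so we may change the imaginary part arbitrarily. Choose it so that the circle is embedded in $\mathbb C$, with the same direction as the circles of $H$. ∎

### 2.4. Braiding the core

We use the following theorem of Gabai and Kazez [GK].

> Two simple branched coverings $N'\to M'$ of closed connected orientable surfaces, of the same degree and both surjective on $\pi_1$, differ by homeomorphisms of the source and the target.

**Lemma 6.** *Let $N'\to M$ be a connected simple branched covering, with $g(M)\ge1$. Let $M'\to M$ be the unbranched covering corresponding to the image of $\pi_1N'$. If $M'\to M$ is a 2-prem, then $N'\to M$ is braidable.*

*Proof.* The induced map $\psi\colon N'\to M'$ is a simple branched covering, surjective on $\pi_1$. We may assume its degree $m$ is at least $2$. It then has a positive even number of branch points.

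Define a homomorphism from the fundamental group of $M'$ minus these points to $B_m$ as follows.

- One standard handle generator goes to $\sigma_1\cdots\sigma_{m-1}$.
- The other handle generators go to $1$.
- The loops around the branch points go alternately to $\sigma_1$ and $\sigma_1^{-1}$.

The resulting simple branched covering is connected and braidable. Its monodromy group $S_m$ is normally generated by the local monodromies. So it has no nontrivial unbranched intermediate covering, and it is surjective on $\pi_1$. Its source has the same Euler characteristic as $N'$. By the Gabai–Kazez theorem, $\psi$ is braidable.

Realize the braiding of $\psi$ by a function $G_1$, and let $G_0$ be a lift of $M'\to M$. For small $\varepsilon$, the function $G_0\circ\psi+\varepsilon G_1$ braids $N'\to M$. ∎

**Proof of Theorem A.** Let $N'$ be a component of $N^c$, and let $M'\to M$ be the covering in Lemma 6, of degree $d$.

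If $g(M)\ge2$, Lemma 4 gives
$$d\,(g(M)-1)=g(M')-1\le g(N')-1\le g(N)-1 .$$
So $M'\to M$ is a 2-prem by hypothesis.

If $M$ is a torus, then $M'\to M$ is a composition of two cyclic coverings. Cyclic coverings of orientable surfaces are 2-prems, because their monodromy factors through $\mathbb Z$. Lifts of unbranched coverings compose as at the end of the proof of Lemma 6.

In both cases each component of the core is braidable. Placing the components side by side braids the whole core. Now apply Proposition 5. ∎

**Proof of the Corollary.** Coverings are generic maps, so part 1 follows from Theorem A and Hansen's criterion. In part 2, either $g(M)\le1$, or only coverings of degree at most $2$ occur, and these are cyclic. In part 3, only degrees at most $2\lambda$ occur. For each fixed degree, all coverings of surfaces of sufficiently large genus are 2-prems by [FP, Theorem 1.1]. ∎

**Proof of Theorem B.** If $\liminf g(N_i)<\infty$, pass to a subsequence of constant genus. Otherwise discard finitely many terms. By the Corollary, we may then assume that each bonding map $f_i\colon N_{i+1}\to N_i$ is a uniform limit of smooth 2-prems.

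The rest is the standard argument (compare [M1]). A smooth embedding $e_i\colon N_i\to\mathbb R^4$ has trivial normal bundle, since its Euler number is zero. Hence $e_if_i$ can be approximated arbitrarily closely by a smooth embedding $e_{i+1}$.

Fix a metric on $X$. The fibres of the projections $p_i\colon X\to N_i$ have diameter less than some $\delta_i$, with $\delta_i\to0$. By compactness there is an $\eta_i>0$ such that $|e_ip_i(x)-e_ip_i(y)|\ge\eta_i$ whenever $\operatorname{dist}(x,y)\ge\delta_i$.

Choose the $e_i$ inductively so that all errors after stage $i$ sum to less than $\min(\eta_i/3,2^{-i})$. Then $e_ip_i$ converges uniformly to an injective map $X\to\mathbb R^4$. ∎

## 3. Branched coverings that do not lift

### 3.1. Reduction to a statement about mapping classes

Let $Q\subset\mathbb C$ consist of $d$ points, and give $S=\mathbb C\setminus Q$ a complete hyperbolic metric of finite area. A **disc system** is a family of disjoint closed discs in $\mathbb C$ that cover $Q$ and whose boundaries are geodesics of $S$. A homeomorphism of $(\mathbb C,Q)$ is **adapted** to the system if it is the identity outside the discs and permutes the points of $Q$ in each disc in a single cycle.

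**Proposition 7.** *Let $\alpha,\beta,\gamma$ be adapted to disc systems $\mathcal A,\mathcal B,\mathcal C$, whose discs contain $2$, $3$ and $k\ge2$ points of $Q$ respectively. Assume that discs from different systems share at most one point of $Q$. If $\alpha\beta$ is isotopic to $\gamma$ on $S$, then at most $C_0kd$ pairs $(a,b)\in\mathcal A\times\mathcal B$ intersect, where $C_0$ is an absolute constant.*

The proof is in the spirit of Thurston's construction of pseudo-Anosov maps from two multitwists. Many intersections force $\alpha\beta$ to stretch curves on a scale that no disc of $\mathcal C$ can contain.

**Proof of Theorem C, assuming Proposition 7.** For $p\ge5$, the map $j$ is a regular covering with group $\mathrm{PSL}_2(\mathbb F_p)$, of degree $d=p(p^2-1)/2$, branched over three points. The local monodromies $x$, $y$, $(xy)^{-1}$ have orders $2$, $3$, $p$. Here $x,y$ come from the standard generators of $\mathrm{PSL}_2(\mathbb Z)$. The orders are coprime, so cycles of different local monodromies share at most one point.

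Suppose $F$ is continuous and injective on the fibres of $j$. Let $Q$ be the image of a regular fibre. Away from the branch values we obtain a braid monodromy.

By continuity, $F$ sends the components of the preimage of a small disc around a branch value into disjoint round discs. Each local braid is therefore represented by a homeomorphism supported in disjoint discs, one for each cycle. Transport these homeomorphisms to the base point, and isotope the boundaries of each system to geodesics. The relation among the three loops puts us in the situation of Proposition 7, with $k=p$.

The intersection graph of $\mathcal A\cup\mathcal B$ thus has $O(pd)$ edges. It is a *string graph*, that is, an intersection graph of path-connected sets in the plane. By Matoušek [Ma], a string graph with $m$ edges has a separator of size $O(\sqrt m\log m)$. Here a separator is a vertex set whose removal leaves two parts with no edges between them, each containing at most two thirds of the vertices. We obtain a separator of size $O(d^{2/3}\log d)$.

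Now keep only the edges joining discs that share a point of $Q$. This spanning subgraph has degrees $2$ and $3$. Its line graph is the Cayley graph of $\mathrm{PSL}_2(\mathbb F_p)$ with respect to $x,y^{\pm1}$. These Cayley graphs are expanders, by Selberg's theorem [Lu, §4.4]. So every separator has size at least $cd$, with $c>0$ independent of $p$. For large $p$ this is a contradiction. ∎

The rest of this section proves Proposition 7. By hypothesis no disc contains a disc of another system, so intersecting discs have crossing boundaries.

### 3.2. Passages

We first record a counting fact. Cut $S$ along $\partial\mathcal A\cup\partial\mathcal B$, or cut a punctured disc $c\setminus Q$, with $c\in\mathcal C$, along $\partial\mathcal B$. Call a piece **exceptional** unless it is an unpunctured quadrilateral. If the surface being cut has Euler characteristic $-n$, then
$$\text{the exceptional pieces have at most }12n\text{ corners in total.}\tag{2}$$
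Indeed, the quantity $\chi-\frac14\#\{\text{corners}\}$ is additive under cutting, and it vanishes on quadrilaterals. There are no geodesic bigons, so it is at most $-\frac1{12}\#\{\text{corners}\}$ on every exceptional piece.

Work in the universal cover of $S$. A **$\mathcal B$-tile** is a component of the preimage of a disc $b\in\mathcal B$, and its **label** is $b$. Tiles are convex. Their boundary geodesics are the **$\mathcal B$-lines**. These lines are disjoint, so they are the edges of a dual tree, in which tiles alternate with complementary regions. Two tiles are **neighbours** if they are at distance two in this tree.

A **$\mathcal B$-passage** is an unoriented reduced path of four edges from a tile to a tile. We write it as a triple of tiles $(T_-,T,T_+)$, so it has three labels. It is **proper** if the labels of $T_-$ and $T_+$ differ. A geodesic **has** the passage if it crosses its four lines. The same definitions apply to the other disc systems.

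An **arc of $b$** is a component of $b\cap\partial\mathcal A$. A lift of it lies on an $\mathcal A$-line, which determines a $\mathcal B$-passage centred at the tile containing the lift. This passage is well defined up to deck transformations. Call the arc *proper* if the passage is proper.

Each arc has punctures of $b$ on both sides. Two arcs of $b$ are *parallel* if they bound an unpunctured band in $b$. Each disc contains at most three parallelism classes. Arcs of $a\in\mathcal A$ are defined symmetrically.

Orient all disc boundaries counterclockwise. Let $Z$ be the set of points $z$ at which the boundary of a disc $a(z)\in\mathcal A$ enters a disc $b(z)\in\mathcal B$. Equivalently, $\partial b(z)$ leaves $a(z)$ at $z$. Every arc has exactly one endpoint in $Z$.

Let $Hz$ be the next point of $Z$ along $\partial a(z)$, and let $Vz$ be the next one along $\partial b(z)$. The two arcs ending at $z$ give it an $\mathcal A$-passage and a $\mathcal B$-passage, with label triples
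$$\big(a(V^{-1}z),\,a(z),\,a(Vz)\big)\quad\text{and}\quad\big(b(H^{-1}z),\,b(z),\,b(Hz)\big).$$
Call $z$ **proper** if both passages are proper. Say that $z$ **covers** the pair $(a,b)$ if $a$ occurs in the first triple and $b$ in the second.

Call the discs $a(z)$ and $a(Vz)$ *adjacent*, and likewise $b(z)$ and $b(Hz)$. Let $\nu(a)$ be the number of discs equal or adjacent to $a$, and define $\nu(b)$ similarly. Within each system, adjacency is realized by disjoint paths in the plane. Euler's formula therefore gives
$$\sum_a\nu(a)\le7|\mathcal A|,\qquad \sum_b\nu(b)\le7|\mathcal B|.\tag{3}$$

### 3.3. Finding many proper points

**Lemma 8.** *All but $O(d)$ of the intersecting pairs $(a,b)$ are covered by proper points.*

*Proof.* Let $E$ be the set of $z\in Z$ with $H^iV^jz\ne V^jH^iz$ for some $i,j\in\{\pm1\}$. In the four-valent graph $\partial\mathcal A\cup\partial\mathcal B$, such a point is within distance two of a corner of an exceptional piece. Otherwise a $2\times2$ block of quadrilaterals would give equality. So $|E|=O(d)$ by (2).

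If $z\notin E$, then $Hz$ has the same $\mathcal A$-triple as $z$, and $Vz$ has the same $\mathcal B$-triple as $z$.

Given an intersecting pair $(a,b)$, start at a point $z$ with $a(z)=a$ and $b(z)=b$. Walk in two phases.

1. While $z\notin E$ and $a(V^{-1}z)=a(Vz)$, replace $z$ by $Vz$.
2. Then, while $z\notin E$ and $b(H^{-1}z)=b(Hz)$, replace $z$ by $Hz$.

Throughout the walk, $a\in\{a(V^{-1}z),a(z)\}$ and $b\in\{b(H^{-1}z),b(z)\}$. The second phase does not change the $\mathcal A$-triple. So if the walk stops outside $E$, it stops at a proper point covering $(a,b)$. It stops in $E$ for at most $4|E|$ pairs.

Suppose the second phase never ends. Then it runs around a disc $a^*$ that meets at most two discs of $\mathcal B$. One of them is $b$, and $a$ is equal or adjacent to $a^*$. By (3) this accounts for $O(d)$ pairs. The case of an endless first phase is symmetric. ∎

Suppose from now on that more than $C_0kd$ pairs intersect, with $C_0$ large. Put $L=18k+12$.

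Start with the set of all proper points, and prune it as follows. Suppose the remaining points on some parallelism class of arcs of a disc $b$ have fewer than $L$ distinct labels in their $\mathcal A$-passages altogether. Then delete those points. Do the same with $\mathcal A$ and $\mathcal B$ exchanged, and repeat as long as points can be deleted.

Each class is deleted at most once. The points deleted with a class in $b$ cover at most $L\nu(b)$ pairs, and similarly for a class in $a$. By (3), all deleted points together cover at most $21Ld$ pairs. By Lemma 8, a nonempty set $Z_0$ survives if $C_0$ is large enough.

Call the passages of the points of $Z_0$, and their deck translates, **active**.

### 3.4. Active passages multiply

**Lemma 9.** *Let $v$ be a lift of a closed geodesic, and let $\tilde\beta$ be a lift of $\beta$. Let $v'$ be the geodesic obtained by straightening $\tilde\beta(v)$. Each active $\mathcal B$-passage $(T_-,T,T_+)$ of $v$ gives a set of active $\mathcal A$-passages of $v'$, called its **block**, with the following properties.*

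1. *The block involves at least $18k$ distinct labels.*
2. *Its lines lie among at most $|Z|$ consecutive $\mathcal A$-lines crossed by $v'$.*
3. *For each passage in the block, one of its two middle lines $\lambda$ is such that $\tilde\beta T$ is the only $\mathcal B$-tile meeting both $\lambda$ and $v'$.*

*The same holds with $(\mathcal A,\alpha)$ and $(\mathcal B,\beta)$ exchanged.*

*Proof.* After composing with a deck transformation, we may assume $\tilde\beta T=T$. The map $\tilde\beta$ acts on the $\mathcal B$-tree, so $v'$ has the passage $(\tilde\beta T_-,T,\tilde\beta T_+)$.

The given passage comes from a lift $\tilde s\subset T$ of an arc $s$ of a disc $b$, where $s$ has an endpoint in $Z_0$. Let $R\subset b$ be the closed band between the two outermost proper arcs parallel to $s$.

The arc $\beta(s)$ has the same endpoints as $s$. So the endpoints $x_\pm$ of $\tilde\beta(\tilde s)$ lie on lifts $R_\pm\subset T$ of $R$.

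*Step 1. A third lift $R'$ of $R$ separates $R_-$ from $R_+$ in $T$.*

Suppose not. Then $\beta(s)$ is homotopic in $b\setminus Q$, relative to its endpoints, into the union of $R$ and one component of $b\setminus R$. Let $Q'$ be the set of punctures in the other component. The loop $\beta(s)s^{-1}$ has winding number zero around each point of $Q'$.

Say $Q'$ is the set of punctures of $b$ to the left of $s$. Then all these points also lie to the left of $\beta(s)$, which means $Q'\subset\beta(Q')$. But $Q'$ is a nonempty proper subset of a single cycle of $\beta$. This is impossible.

*Step 2. The relevant neighbours of $T$ are distinct.*

For a point $x\in\partial T$ on an $\mathcal A$-line, follow that line away from $T$ until it reaches the next $\mathcal B$-tile, $U(x)$. Call this segment the *tail* of $x$. Since $\beta$ is the identity outside the discs, $U(x_\pm)=\tilde\beta T_\pm$.

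Let $t$ be a proper arc in $R$, and let $y$ be an endpoint of its lift $t'\subset R'$. We claim that $U(y)\ne U(x_\pm)$.

Suppose $U(y)=U(x)$ with $x\in\{x_-,x_+\}$. Then the two tails join the same two $\mathcal B$-lines, and they bound a quadrilateral in a complementary region. Tails do not cross. So every tail starting in the interval $J\subset\partial T$ between $x$ and $y$ ends at the same tile.

The interval $J$ projects to a locally injective path in $\partial b$ from an endpoint of $s$ to an endpoint of $t$. This path is not contained in $R$, because $x$ and $y$ lie on different lifts of $R$. The arcs $s$ and $t$ are equal or parallel, so the path contains both endpoints of $s$ or both endpoints of $t$. That arc then has equal outer labels, contradicting properness.

*Step 3. The block.*

Let $\lambda$ be the $\mathcal A$-line containing $t'$. The only neighbours of $T$ that it meets are the two tiles $U(y)$. By Step 2 it misses $\tilde\beta T_\pm$.

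By Step 1, the points $x_\pm$ lie on opposite sides of $\lambda$, and their tails do not cross $\lambda$. Hence $\lambda$ separates $\tilde\beta T_-$ from $\tilde\beta T_+$, and $v'$ crosses $\lambda$. The paths of $v'$ and $\lambda$ in the $\mathcal B$-tree share $T$ but no neighbour of $T$. So they share no other tile.

Apply this to the two outermost arcs of $R$. It follows that $v'$ crosses, consecutively, all the $\mathcal A$-lines through $R'$. There are at most $|Z|$ of them.

Every point of $Z_0$ on an arc parallel to $s$ lies in $R$. Discard those on the first two and the last two arcs of $R$. For each remaining point, all four lines of the $\mathcal A$-passage at its lift in $R'$ run through $R'$. So $v'$ has this passage.

These passages form the block. We discarded at most four points, so at least $L-12=18k$ labels remain. Properties 2 and 3 were proved above.

The argument did not use the numbers of punctures in the discs, so it is symmetric in $\mathcal A$ and $\mathcal B$. ∎

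For a closed curve $w$, let $n_{\mathcal A}(w)$ and $n_{\mathcal B}(w)$ count the active passages in one period of a lift of its geodesic representative. Choose the blocks periodically. By property 1, each block has at least $6k$ passages. By property 3, each passage lies in at most two blocks. Therefore
$$n_{\mathcal A}(\beta w)\ge3k\,n_{\mathcal B}(w),\qquad n_{\mathcal B}(\alpha w)\ge3k\,n_{\mathcal A}(w).\tag{4}$$
The boundary of each $c\in\mathcal C$ is fixed by $\alpha\beta$ up to isotopy. So (4) gives
$$n_{\mathcal B}(\partial c)=0\quad\text{for all }c\in\mathcal C.\tag{5}$$

### 3.5. The contradiction

*First, some $\mathcal C$-tile is crossed by all the lines of a block of $\mathcal B$-passages.*

Take $w=\partial a(z)$ with $z\in Z_0$, so that $n_{\mathcal B}(w)>0$. By (4), the number of blocks of $\mathcal B$-passages in one period of $(\alpha\beta)^nw$ tends to infinity. By properties 2 and 3, these blocks span subpaths of the $\mathcal B$-tree whose lengths and overlap multiplicities are bounded independently of $n$.

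The homotopic curve $\gamma^nw$ is a concatenation of a fixed number of paths. Each of them is either a fixed path outside the discs of $\mathcal C$, or a path inside one of those discs. Lift these paths, and tighten each of them in the $\mathcal B$-tree.

In a tree, tightening a concatenation of $m$ reduced paths gives a concatenation of at most $m$ of their subpaths. So one period of the axis of $(\alpha\beta)^nw$ consists of boundedly many subpaths of the tightened pieces. The fixed pieces have bounded length.

For large $n$, some block therefore lies entirely in a piece that comes from a path in a $\mathcal C$-tile $W$. All lines of this block cross $W$.

*Second, a boundary line of $W$ has one of the passages of this block.*

Let $c$ be the label of $W$, and cut $c\setminus Q$ along $\partial\mathcal B$. By (2), the exceptional pieces have at most $6(k-1)$ sides on $\partial\mathcal B$.

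Mark these arcs. Also mark the arcs reached from them by crossing one or two consecutive quadrilaterals. At most $18(k-1)$ arcs are marked. The block involves at least $18k$ labels, so one of its passages has a label that belongs to no marked arc.

The four lines of this passage cut out three consecutive pieces of $W$. If one of them covered an exceptional piece, all four arcs would be marked. So all three are quadrilaterals, and a boundary line of $W$ crosses all four lines.

Thus $\partial c$ has an active $\mathcal B$-passage, contradicting (5). This proves Proposition 7, and with it Theorem C. ∎

## References

[CF] A. Clark, R. Fokkink, *Embedding solenoids*, Fund. Math. 181 (2004).

[FP] L. Funar, P. G. Pagotto, *Braided surfaces and their characteristic maps*, New York J. Math. 29 (2023), 580–612; arXiv:2004.09174.

[GK] D. Gabai, W. H. Kazez, *The classification of maps of surfaces*, Invent. Math. 90 (1987).

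[Ha] V. L. Hansen, *Coverings defined by Weierstrass polynomials*, J. reine angew. Math. 314 (1980).

[KW] J. Keesling, D. C. Wilson, *Embedding $T^n$-like continua in Euclidean space*, Topology Appl. 21 (1985).

[Ko] S. Kolay, *Lifting branched covers to braided embeddings*, arXiv:2104.03885.

[Lu] A. Lubotzky, *Discrete Groups, Expanding Graphs and Invariant Measures*, Birkhäuser, 1994.

[Ma] J. Matoušek, *Near-optimal separators in string graphs*, Combin. Probab. Comput. 23 (2014); arXiv:1302.6482.

[M1] S. A. Melikhov, *Sphere eversions and realization of mappings*, arXiv:math/0305158.

[M2] S. A. Melikhov, *Transverse fundamental group and projected embeddings*, arXiv:1505.00505.

[M3] S. A. Melikhov, *Lifting generic maps to embeddings. The double point obstruction*, arXiv:1711.03518.

[Pe] P. Petersen, *Fatness of covers*, J. reine angew. Math. 403 (1990).

[Ya] M. Yamamoto, *Lifting a generic map of a surface into the plane to an embedding into 4-space*, Illinois J. Math. 51 (2007).
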